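\documentclass[10pt]{IEEEtran}

\usepackage{amsmath,amsfonts,amsthm,amssymb,paralist}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\lrn}{\mathsf{Learn}}
\newcommand{\para}{\mathsf{Para}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mix}{\mathcal{M}}
\newcommand{\zer}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{trdeg}

\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

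\title{Backprop Learns Well:\\A convergence theorem for multilayer networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fong, Spivak and Tuy\'eras showed that backpropagation assembles a learning
algorithm for a network from learning algorithms for its parts. They left open
when such an algorithm converges to the function that generates its training
data. We answer this for fully connected logistic networks with one output, of
any depth and any widths at least two. Give the neurons small, constant, unequal
step sizes, and keep the weights in a large box by reflection. Then online
backpropagation converges almost surely to any nonconstant realisable target,
from every initial parameter in the box, and for every input distribution whose
support is the closure of a bounded domain. We need no overparametrisation, no
added noise, and no hypothesis on the error surface, which can have strict
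spurious local minima. The proof rests on near misses, the examples on which the
network is almost right. Using the Ax--Schanuel theorem, we show that these can
steer the parameter in every direction.
\end{abstract}

\section{Introduction}\label{sec.intro}

The perceptron comes with a guarantee: if some choice of weights fits the data,
then training finds one, wherever it starts \cite{Nov}. Minsky and Papert asked
whether there is a comparable theorem for machines with several layers
\cite{MP}. Backpropagation supplied an algorithm for such machines but, as
Rumelhart, Hinton and Williams pointed out, no such guarantee \cite{RHW}.

The same question closes the paper of Fong, Spivak and Tuy\'eras \cite{FST}.
They construct a category $\lrn$ of learning algorithms, and show that
backpropagation with a fixed step size $\ve$ and an error function $e$ is a
functor $L_{\ve,e}\colon\para\to\lrn$ on the category of parametrised functions.
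They then observe that nothing in this structure makes a learner approach $f$
when it is shown examples $(a,f(a))$, and ask for learners that `learn well'. In
this paper we show that learners built with their functors do.

There is an evident obstacle. When the step size is small, backpropagation
follows the gradient of the expected error for a long time, and the expected
error has local minima that are not global. But with a fixed step size and one
example at a time, the parameter is a Markov chain, and in the long run its rare
moves matter as much as its average move. A parameter that implements $f$ is
left unchanged by every example, while a spurious minimum is not. So we must
decide whether there is a \emph{trap}: a region away from $f$ which no sequence
of correctly labelled examples can make the parameter leave. Since the steps are
short and bounded, and each of them reduces the error on its own example, one
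might expect traps to be common.

Suppose, however, that the output of the network is too high on some inputs and
too low on others. The two regions are divided by a hypersurface on which the
network is exactly right. We call an example close to this hypersurface a
\emph{near miss}. A near miss causes a step that is as short as we like, and the
neighbouring example on the other side causes the opposite step.

\begin{center}
\begin{tikzpicture}[font=\small,>=stealth]
  \draw[rounded corners,thick] (0,0) rectangle (3.6,2.2);
  \draw[thick] (1.4,0) .. controls (2.5,.8) and (1.1,1.4) .. (2.2,2.2);
  \node at (.75,1.8) {too low};
  \node at (2.85,.35) {too high};
  \fill (1.62,1.1) circle (1.3pt) node[left] {$a^-$};
  \fill (1.98,1.1) circle (1.3pt) node[right] {$a^+$};
  \fill (6,1.1) circle (1.5pt) node[below right] {$p$};
  \draw[->,very thick] (6,1.1) -- (6.8,1.6) node[right] {$a^-$};
  \draw[->,very thick] (6,1.1) -- (5.2,.6) node[left] {$a^+$};
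  \node[align=justify,text width=8cm] at (3.8,-.7) {Figure 1. Two near misses
  (left) move the parameter in opposite directions (right).};
\end{tikzpicture}
\end{center}

Near misses therefore move the parameter uphill as readily as downhill, and what
matters is whether their directions span the parameter space. This is a question
about the identities that hold among the neurons along the hypersurface. Since
the logistic function is built from the exponential, we can answer it with Ax's
theorem on functional transcendence \cite{Ax}. The outcome is as follows.

\begin{theorem*}
Take a fully connected logistic network with one output and at least two nodes
in every other layer. Let $f$ be a nonconstant function that it can implement,
and let $K$ be the closure of a bounded connected open set of inputs. Take $R$
sufficiently large and then $\ve$ sufficiently small. Give the neurons distinct
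constant step sizes in $[\ve,2\ve]$, and reflect every parameter except the
output bias at $\pm R$.

Then, for every initial parameter with entries in $[-R,R]$ and every
distribution with support $K$, backpropagation on independent examples
$(a,f(a))$ converges to $f$ uniformly on $K$ with probability one.
\end{theorem*}

We draw attention to three features of the full statement,
Theorem~\ref{thm.main}. First, the network need be no larger than $f$ requires,
and in that case the parameter itself eventually converges at an exponential
rate. Second, the learner is still a composite in $\lrn$ of one learner for each
neuron, with the usual request functions. Finally, the theorem says what each of
the two adjustments is for. Without reflection, every limit point in the box
still implements $f$. With equal step sizes, the only additional obstacle is
that two neurons may become copies of one another. We give no bound on the time
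needed to leave a spurious minimum.

To our knowledge, no earlier theorem gives convergence to the target for
networks of arbitrary fixed size from an arbitrary start. Classical results for
decreasing step sizes give stationary points \cite{MS}. Convergence to a global
minimum on a finite training set is known for wide networks \cite{DLLWZ} and for
special initialisations \cite{Cha}, and there are recent guarantees for wide
networks with added Gaussian noise \cite{TGHSS}. For deep networks of a fixed
size, Grohs and Tr\"odler prove local convergence \cite{GT}.

The idea that a constant step size lets backpropagation pass between basins goes
back at least to Finnoff \cite{Fin} and to Orr and Leen \cite{OL}. The closest
rigorous work assumes that such passages are possible. Wojtowytsch \cite{Woj}
proves almost sure convergence to a global minimum, under conditions on the
landscape, when the noise is unbounded and so can jump there directly. The
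outline of our Section~\ref{sec.converge}, in which repeated chances to reach a
stable minimum are combined with local convergence, is the same as his. Azizian,
Iutzeler, Malick and Mertikopoulos \cite{AIMM1,AIMM2} estimate the long-run
distribution and the time to reach a global minimum, under hypotheses that allow
transitions between critical points. Lugosi and Nualart \cite{LN} prove local
convergence for a diffusion model, and suggest that almost sure convergence from
any start should often follow. For general objectives traps do exist \cite{SZ}.
Our contribution is to rule them out for the bounded noise that comes from
sampling the inputs of a network.

\subsection*{Overview}
Section~\ref{sec.learners} defines our learners and states the main theorem.
Section~\ref{sec.steer} explains how near misses steer the parameter, and
Section~\ref{sec.indep} gives the independence properties of neurons that this
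requires. We deduce the main theorem in Section~\ref{sec.converge}. We then show
that spurious local minima are plentiful in the same setting
(\textsection\ref{sec.example}), and discuss what remains open
(\textsection\ref{sec.discuss}). The longer proofs are in the appendices.

\section{Learners that learn well}\label{sec.learners}

Following \cite{FST}, a learner $A\to B$ consists of a parameter set $P$, an
implementation $I\colon P\times A\to B$, an update
$U\colon P\times A\times B\to P$, and a request $r\colon P\times A\times B\to A$.
In a composite, the request of each learner provides the training label for the
one before it.

\begin{definition}
Let $(P,I,U,r)\colon\rr^d\to\rr$ be a learner, let $f\colon\rr^d\to\rr$, and let
$\mu$ be a probability measure with compact support $K$. The \emph{trajectory}
from $p_0\in P$ is given by
\[
 p_{t+1}=U\big(p_t,a_t,f(a_t)\big),
\]
where the $a_t$ are independent with law $\mu$. The learner \emph{learns $f$
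from $p_0$} if almost surely $I(p_t,-)\to f$ uniformly on $K$.
\end{definition}

Throughout, $K$ is the closure of a nonempty, bounded, connected open set
$\Omega\subset\rr^d$.

\paragraph{Networks}
Fix $L\ge1$ and widths $n_0,\dots,n_L\ge2$, and put $d=n_0$. Layer $0$ consists
of the inputs, with activations $y_i=a_i$. Layers $1,\dots,L$ are hidden, and
layer $L+1$ consists of a single output neuron $o$. A neuron $m$ has
\emph{preactivation} and \emph{activation}
\[
 z_m=\sum_i w_{mi}y_i+w_m,\qquad y_m=\sigma(z_m),
\]
where $i$ runs over the previous layer and $\sigma(z)=1/(1+e^{-z})$. We call
$(w_{mi})_i$ the \emph{row} of $m$, and say that this row and the bias $w_m$
\emph{belong} to $m$. All the weights and biases together form the parameter
$p\in\rr^N$. We write $p=(\theta,b)$, where $b=w_o$ is the output bias.

Put $g(p,a)=z_o$ and $I(p,a)=\sigma(g(p,a))$. With
$\beta_m=\partial g/\partial w_m$, the chain rule gives
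$\partial g/\partial w_{mi}=\beta_my_i$ and $\beta_o=1$, and for hidden $m$ it
gives
\begin{equation}\label{eq.backprop}
 \beta_m=y_m(1-y_m)\gamma_m,\qquad \gamma_m=\sum_k w_{km}\beta_k.
\end{equation}
For fixed $p$ we regard these quantities as analytic functions of $a\in\rr^d$,
so that $\beta_m=0$, for example, means that $\beta_m$ vanishes identically.
Gradients $\nabla$ are always taken in $p$.

\paragraph{Targets}
A parameter is \emph{separated} if every hidden row is nonzero and no two
neurons of a hidden layer have the same row and bias up to a common sign. It is
\emph{regular} \cite{VB} if, in addition, every hidden neuron has a nonzero
outgoing weight.

Let $\mathcal F_R$ be the set of functions $f=\sigma(g^*)$ computed by a regular
network with $d$ inputs, $L$ hidden layers of widths $1\le n_l^*\le n_l$, and
all parameters in $(-R,R)$. We call this network the \emph{teacher}, and the
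network being trained the \emph{student}.

Every nonconstant function $I(p,-)$ lies in $\mathcal F_R$ for large $R$.
Indeed, from a network that is not regular we can delete a neuron without
changing the function, by adjusting the next layer and using
$\sigma(-z)=1-\sigma(z)$. As the function is nonconstant, repeating this never
empties a layer.

\paragraph{The free learner}
Let $e(x,y)=\frac12(x-y)^2$, and choose a step size $\ve_m>0$ for each neuron.
Write $I$ in $\para$ as a composite of its neurons and of copying maps, apply
$L_{\ve_m,e}$ to neuron $m$, and compose the results in $\lrn$. The request
functions of \cite{FST} do not involve the step size, so each neuron receives
the same request as it does in $L_{\ve,e}(I)$. By functoriality the composite
has $P=\rr^N$ and
\[
 U(p,a,y)=p-D\,\nabla e\big(I(p,a),y\big),
\]
where $D$ is diagonal, with entry $\ve_m$ at the coordinates belonging to $m$.
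We call this the \emph{free learner}. When every $\ve_m$ equals $\ve$, it is
$L_{\ve,e}(I)$ itself.

\paragraph{The confined learner}
Let $\pi\colon\rr\to[-R,R]$ be reflection in the \emph{walls} $\pm R$. That is,
$\pi$ has period $4R$, with $\pi(x)=x$ on $[-R,R]$ and $\pi(x)=2R-x$ on
$[R,3R]$. The \emph{confined learner} has $P=[-R,R]^{N-1}\times\rr$, and applies
$\pi$ to each coordinate of $\theta$ after each update. Each neuron can do this
for itself, so the confined learner is also a composite in $\lrn$.

Finally, two hidden neurons of the same layer are \emph{twins} at $p$ if they
have the same step size, the same activation as a function of $a$, and the same
outgoing weights.

\begin{theorem}\label{thm.main}
Given the widths, $K$ and $R>0$, there is $\ve_0>0$ with the following property.
Let $f\in\mathcal F_R$, let $\mu$ have support $K$, and let $p_0\in[-R,R]^N$.
Let all step sizes lie in $[\ve,2\ve]$, where $0<\ve\le\ve_0$. If the step sizes
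within each layer are distinct, then:
\begin{compactenum}[(i)]
\item The confined learner learns $f$ from $p_0$.
\item For the free learner, almost surely every limit point of $(p_t)$ in
$[-R,R]^N$ implements $f$.
\item Suppose that $n_l^*=n_l$ for all $l$. Then almost surely the confined
trajectory converges exponentially fast to a parameter implementing $f$, and the
free trajectory either does the same or visits $[-R,R]^N$ only finitely often.
\end{compactenum}
Whether or not the step sizes are distinct, we have:
\begin{compactenum}[(i)]
\item[(iv)] For either learner, almost surely every limit point $p$ for which
$I(p,-)-f$ takes both signs on $K$ has twins.
\end{compactenum}
\end{theorem}

\begin{remark}
Something must break the symmetry between neurons if (i) is to hold for every
$p_0$, since two neurons with the same step size and identical incoming and
outgoing parameters stay identical forever. Part (iv) applies to $L_{\ve,e}(I)$
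with no adjustment at all. It covers every critical point of the expected error
that does not implement $f$, because the derivative in $b$ can vanish there only
if $I(p,-)-f$ takes both signs.
\end{remark}

\section{Steering by near misses}\label{sec.steer}

In this section we choose the examples ourselves, and treat training as a
control system, as is done in machine teaching \cite{LZZ}. The labels are always
correct. We fix a teacher, and allow either learner and any positive step sizes.

Define the \emph{residual} $\delta(p,a)=g(p,a)-g^*(a)$. The gradient of the
error on the example $(a,f(a))$ is $\eta\nabla g$, where
\begin{equation}\label{eq.eta}
 \eta=\big(\sigma(g)-\sigma(g^*)\big)\sigma'(g)=\kappa\,\delta
\end{equation}
for a positive analytic function $\kappa(p,a)$. Put
\[
 \Phi_a(p)=p-\eta(p,a)\,D\nabla g(p,a).
\]
Let $T_a\colon P\to P$ be the update, which is $\Phi_a$ followed, for the
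confined learner, by reflection. A set $C\subseteq P$ is \emph{invariant} if
$T_a(C)\subseteq C$ for all $a\in K$. We write
\begin{align*}
 \zer&=\{p\in P:\delta(p,-)=0\},\\
 \mix&=\{p\in P:\delta(p,-)\text{ takes both signs on }\Omega\}.
\end{align*}
The set $\mix$ is open in $P$. For $p\in\mix$, let $S(p)$ be the set of
$a\in\Omega$ such that $\delta(p,-)$ takes both signs in every neighbourhood
of~$a$.

\begin{lemma}\label{lem.local}
Let $p\in\mix$ lie off the walls, and suppose that the vectors $\nabla g(p,a)$,
for $a\in S(p)$, span $\rr^N$. Then $p$ has a neighbourhood that is contained in
every closed invariant set that meets it.
\end{lemma}

\begin{proof}
Let $v(q,a)$ be the unit vector along $D\nabla g(q,a)$, and put
$\ell(q,a)=\eta(q,a)|D\nabla g(q,a)|$, so that $\Phi_a(q)=q-\ell v$. Choose
$a^1,\dots,a^N\in S(p)$ such that the vectors $v_i=v(p,a^i)$ form a basis. There
is $c\in(0,1)$ with $\max_i|\ip{u,v_i}|\ge2c$ for every unit vector $u$.

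Choose small balls $B_i\subset\Omega$ around the $a^i$, and then a small
$\tau>0$. By continuity and the intermediate value theorem, whenever
$|q-p|<2\tau$ the point $q$ is off the walls, $|v(q,a)-v_i|\le c$ for
$a\in B_i$, and $\ell(q,-)$ takes every value in $[-\tau,\tau]$ on $B_i$.

Let $q$ and $q'$ be within $\tau/2$ of $p$, at distance $r$ from each other.
Pick $i$ with $|\ip{q'-q,v_i}|\ge2cr$. Some $a\in B_i$ gives a step of length
$cr$ whose inner product with $q'-q$ is at least $c^2r^2$. Then
$|T_a(q)-q'|^2\le(1-c^2)r^2$. We may repeat this, staying within $2\tau$ of $p$,
to obtain a sequence converging to $q'$. So a closed invariant set containing
$q$ contains $q'$.
\end{proof}

For logistic networks this local statement has a global form.

\begin{theorem}\label{thm.steer}
A closed invariant set that contains a point of $\mix$ without twins contains
all of $\mix$.
\end{theorem}

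In other words, correctly labelled examples can drive backpropagation from any
such point to any neighbourhood of any other point of $\mix$, however small the
step sizes are.

\begin{proof}[Proof (sketch)]
The hypothesis of Lemma~\ref{lem.local} holds at all parameters in general
position, in a sense defined below. Near misses can move any point of $\mix$
without twins into general position. Apart from a set of codimension two,
general position fails only on finitely many hypersurfaces, and each of these
can be crossed. Appendix~B gives the complete proof.
\end{proof}

\section{The independence of neurons}\label{sec.indep}

We need to know which identities hold among the activations, first on the whole
input space and then on $S(p)$. In this section `activation' refers to layers
$0,\dots,L$, and all fields contain $\rr$. Both propositions are proved in
Appendix~A.

\begin{proposition}\label{prop.layers}
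Take a logistic network with any widths and any parameter. Let $J$ be a set of
neurons in one hidden layer, whose preactivations are nonconstant and distinct
up to sign. Then the functions
\[
 1,\qquad y_j,\qquad y_j(1-y_j)\qquad(j\in J)
\]
are linearly independent over the field generated by the activations of all
other layers. Also, $a_1,\dots,a_d$ are algebraically independent over the field
generated by the hidden activations.
\end{proposition}

Call a neuron \emph{active} at $p$ if $\beta_m\ne0$. For regular parameters, the
last assertion below is due to Fukumizu \cite{Fuk} when $L=1$, and to Grohs and
Tr\"odler \cite{GT} in general. We include a proof because we also need inactive
neurons.

\begin{corollary}\label{cor.rank}
Let $p$ be separated. Then in each hidden layer the preactivations are
nonconstant and distinct up to sign. A neuron is active exactly when a path of
nonzero weights joins it to the output. The derivatives of $g$ in the
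coordinates belonging to active neurons are linearly independent over $\rr$.
\end{corollary}

\begin{proof}
The first assertion follows by induction on the layer, since $1$ and the
activations of the previous layer are linearly independent. Each $\gamma_m$ is a
polynomial in the activations of higher layers. So by \eqref{eq.backprop} and
Proposition~\ref{prop.layers}, the nonzero $\beta_m$ of any one layer are
linearly independent over $\rr$. The second assertion follows by downward
induction.

Suppose that $\sum_m\beta_m(c_m+\sum_ic_{mi}y_i)=0$, summed over active neurons,
and let $l$ be the lowest layer whose neurons have a nonzero coefficient.
Proposition~\ref{prop.layers} for layer $l-1$ gives $\sum_mc_{mi}\beta_m=0$ for
each $i$ in that layer, so these $c_{mi}$ vanish. If $l=L+1$, what remains is
$c_o=0$. Otherwise we apply the proposition to layer $l$. The coefficient of
$y_m(1-y_m)$ is $c_m\gamma_m$, so $c_m=0$ for every $m$ in layer $l$. In either
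case we have a contradiction.
\end{proof}

By a \emph{signed sum} of a list of numbers we mean a linear combination with
coefficients in $\{-1,0,1\}$. It is \emph{nonempty} if some coefficient is
nonzero.

\begin{definition}
We say that $\theta$, or $p=(\theta,b)$, is in \emph{general position} if the
following hold.
\begin{compactitem}
\item[(G1)] The rows of each hidden layer are linearly independent over $\qq$.
Those of the first layer remain so modulo the $\qq$-span of the rows of the
teacher's first layer.
\item[(G2)] For $2\le l\le L$, no nonempty signed sum of the entries of the
first row of layer $l$ is zero. No nonempty signed sum of the output weights
equals a signed sum of the teacher's output weights.
\item[(G3)] In each hidden layer, the upper left $2\times2$ minor of the matrix
of rows is nonzero.
\end{compactitem}
\end{definition}

Almost every $\theta$ is in general position. We shall often place the student
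and the teacher side by side, as one network with shared inputs. Under (G1) this
network is separated, so $\delta(p,-)$ is nonconstant by
Proposition~\ref{prop.layers}. Hence under (G1) the set
\[
 J(\theta)=\{b:(\theta,b)\in\mix\}
\]
is a nonempty open interval.

\begin{proposition}\label{prop.span}
If $p\in\mix$ is in general position, then no nonzero polynomial in the inputs
and the student's hidden activations vanishes on $S(p)$. Consequently the
vectors $\nabla g(p,a)$, for $a\in S(p)$, span $\rr^N$.
\end{proposition}

\begin{remark}
The idea is that passing to a hypersurface can create only one new algebraic
relation among the neurons of the two networks. On $S(p)$ we already know one,
namely $g=g^*$. It involves the teacher, and so none is left for the student
alone. Marcotte and Bruna \cite{MB} have used Ax's theorem on analytic
hypersurfaces for a different purpose, interpolation by attention networks.
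\end{remark}

\section{From steering to convergence}\label{sec.converge}

We now return to random examples. Let $H=[-R_1,R_1]^N$, where
$R_1=9(n_L+1)R+2$. For $p\in H\cap P$ and $a\in K$ we have
$|T_a(p)-p|\le|\Phi_a(p)-p|=O(\ve|\eta|)$, and therefore
\begin{equation}\label{eq.sign}
 \eta(T_a(p),a)=(1+O(\ve))\,\eta(p,a).
\end{equation}
The constants in terms $O(\ve)$ and $O(\ve^2)$ depend only on the widths, $K$
and $R$. We take $\ve_0$ so small that the factor in \eqref{eq.sign} is at least
$\frac12$, and that for these $p$ and $a$,
\begin{equation}\label{eq.small}
 |\Phi_a(p)-p|\le1,\qquad \kappa\ip{\nabla g,D\nabla g}\le1.
\end{equation}
Appendix~C imposes two more conditions of the same kind. We write
$\norm{x}^2=\ip{x,D^{-1}x}$. Note that reflection never increases the distance,
in any coordinate, to a point of $P$.

\begin{lemma}\label{lem.limit}
Almost surely, the set $C$ of limit points of $(p_t)$ is closed and invariant.
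For the confined learner, the trajectory stays in $H$, and every point of $C$ is
$T_a(q)$ for some $q\in C$ and $a\in K$.
\end{lemma}

\begin{proof}
Let $B\subset\rr^N$ and $B'\subset\rr^d$ be open balls with rational centres and
radii, with $\mu(B')>0$. By the conditional Borel--Cantelli lemma, almost surely
if $p_t\in B$ infinitely often then $(p_t,a_t)\in B\times B'$ infinitely often.
So almost surely each point of $C\times K$ is a limit point of $(p_t,a_t)$, and
invariance follows by continuity.

For the confined learner, $|\delta-b|<(2n_L+1)R$. When $|b|$ is at least this
bound, the update moves $b$ in the direction of $0$. As steps have length at
most $1$, the trajectory stays in $H$. The last claim follows by taking limit
points of $(p_{t-1},a_{t-1})$.
\end{proof}

\begin{lemma}\label{lem.stable}
Let $p^\circ\in\zer\cap H$ be separated. From every point of some neighbourhood
of $p^\circ$, with probability at least $\frac12$, the trajectory converges
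exponentially fast to a point of $\zer$.
\end{lemma}

\begin{proof}
Let $u=u(p)$ consist of the coordinates of $p-p^\circ$ that belong to neurons
active at $p^\circ$, and let $\varphi(a)$ be the corresponding part of
$\nabla g(p^\circ,a)$. At $p^\circ$, every weight from an inactive hidden neuron
to an active neuron is zero. So $u(p)=0$ implies $\delta(p,-)=0$, and hence
\[
 u(\Phi_a(p))=u-\kappa\ip{\varphi,u}D\varphi+O(|u|\,|p-p^\circ|),
\]
where $\kappa=\kappa(p^\circ,a)$. By \eqref{eq.small},
\[
 \norm{u-\kappa\ip{\varphi,u}D\varphi}^2\le\norm{u}^2-\kappa\ip{\varphi,u}^2.
\]
The mean of $\kappa\ip{\varphi,u}^2$ is positive definite in $u$, by
Corollary~\ref{cor.rank} and analyticity. Thus there are $r,c>0$ and
$\lambda\in(0,1)$ such that, for $|p-p^\circ|<r$,
\[
 \ee\norm{u(T_a(p))}\le\lambda\norm{u},\qquad |T_a(p)-p|\le c\norm{u}.
\]
Let $\tau$ be the time at which the trajectory first leaves this ball, and put
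$u_t=u(p_t)$. Then $\ee\big[\norm{u_t}1_{t<\tau}\big]\le\lambda^t\norm{u_0}$. So
the expected distance travelled up to time $\tau$ is at most
$c\norm{u_0}/(1-\lambda)$. By Markov's inequality, $\tau=\infty$ with
probability at least $\frac12$ when $p_0$ is close to $p^\circ$. On this event
$\sum_t\lambda^{-t/2}\norm{u_t}$ is almost surely finite, and so $p_t$ converges
exponentially fast to a point with $u=0$.
\end{proof}

It remains to deal with residuals that have a constant sign. The following is
proved in Appendix~C.

\begin{lemma}\label{lem.onesign}
Let $C$ be a closed invariant set disjoint from $\mix$.
\begin{compactenum}[(a)]
\item For the confined learner, suppose that $C\subseteq H$ and that every point
of $C$ is $T_a(q)$ for some $q\in C$ and $a\in K$. Then $C\subseteq\zer$.
\item For the free learner, $C\cap[-R,R]^N\subseteq\zer$.
\end{compactenum}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
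Let $C$ be the set of limit points, and let $\mathcal A$ be the event that $p_t$
converges exponentially fast to a point of $\zer$. By the Markov property,
Lemma~\ref{lem.stable} and L\'evy's zero--one law, almost surely
\begin{equation}\label{eq.levy}
 C\cap\zer\cap H\text{ has a separated point}\ \Longrightarrow\ \mathcal A.
\end{equation}

Pad the teacher to the widths $n_l$ by adding neurons with small generic rows,
and with zero weights into the original neurons. This gives a separated point
$p^\circ=(\theta^\circ,b^\circ)$ of $\zer\cap(-R,R)^N$. It lies in the closure
of $\mix$. Indeed, if $\theta\to\theta^\circ$ through points in general position
and $b\in J(\theta)$, then
$|b-b^\circ|\le\max_K|\delta((\theta,b^\circ),-)|\to0$.

If $C$ contains a point of $\mix$ without twins, then $C\supseteq\mix$ by
Theorem~\ref{thm.steer}. So $p^\circ\in C$, and by \eqref{eq.levy} the set $C$
is a single point. This is absurd, which proves (iv).

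With distinct step sizes there are no twins, so almost surely
$C\cap\mix=\emptyset$. Lemmas~\ref{lem.limit} and~\ref{lem.onesign} now give
(ii). They also show that the confined trajectory is bounded and has all its
limit points in $\zer$, which gives (i).

For (iii), by \eqref{eq.levy} it suffices to show that every $p\in\zer$ is
separated. This is a case of identifiability \cite{Fef,VB}, and here is the
argument. We claim that each teacher neuron has the same preactivation, up to
sign, as some student neuron in its layer. This holds at the output. A hidden
teacher neuron $i$ has a nonzero weight into some neuron $k$, and the claim for
$k$ is a linear relation among $1$ and the activations of both networks in the
layer of $i$. By Proposition~\ref{prop.layers}, another neuron in this relation
has the same preactivation as $i$ up to sign, and it must be the student's. This
proves the claim. As the widths agree, the student's preactivations in each
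layer are nonconstant and distinct up to sign, so $p$ is separated.
\end{proof}

\section{Example: spurious local minima}\label{sec.example}

One might suspect that Theorem~\ref{thm.main} holds because the expected error
\[
 E_\mu(p)=\int\tfrac12\big(I(p,a)-f(a)\big)^2\,d\mu(a)
\]
has no bad local minima when $f$ is realisable. In fact, for every target,
almost every choice of $\theta$ occurs at such a minimum for some $\mu$.

\begin{proposition}
Let $p\in\mix$ be in general position. There is a probability measure $\mu$ with
support $K$ such that $E_\mu(p)>0$, $\nabla E_\mu(p)=0$, and the Hessian of
$E_\mu$ at $p$ is positive definite.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.span} there are $a^1,\dots,a^N\in S(p)$ such that the
vectors $G_i=\nabla g(p,a^i)$ form a basis. For small $s>0$ choose
$a^i_\pm\in\Omega$ with $\eta(p,a^i_\pm)=\pm s$, tending to $a^i$ as $s\to0$.
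Put mass $1$ at $a^i_+$ and mass $c_i$ at $a^i_-$, and add $s^2$ times Lebesgue
measure on $K$. The gradient at $p$ of the total error is $s$ times
\[
 \sum_i\big(\nabla g(p,a^i_+)-c_i\nabla g(p,a^i_-)\big)+s\int_K\eta\nabla g\,da.
\]
For small $s$ this vanishes for a unique choice of the $c_i$, and $c_i\to1$ as
$s\to0$. The Hessian then tends to $2\sum_i\kappa(p,a^i)G_iG_i^{\mathsf T}$,
which is positive definite. Fix a small $s$ and normalise the measure. We have
$E_\mu(p)>0$ because $p\in\mix$.
\end{proof}

For this $\mu$, the gradient flow of $E_\mu$ converges to $p$ from every nearby
start, and never learns $f$. Yet $\ve_0$ does not depend on $\mu$. So when
$p\in[-R,R]^N$, the confined learner started at $p$ itself learns $f$ with
probability one.

\section{Discussion}\label{sec.discuss}

We have proved a convergence theorem for backpropagation on logistic networks of
any depth. The argument has four parts.
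\begin{itemize}
\item The limit set of a trajectory is invariant under every example, because
the step sizes are constant.
\item Near misses give arbitrarily fine steps in opposite directions.
\item By Ax's theorem these directions span the parameter space, so that no
trap meets $\mix$.
\item Some parameter implementing the target is stable, because no example
disturbs it.
\end{itemize}
We end with comments on the hypotheses.

\subsection{Other error functions}
We used only the form \eqref{eq.eta} of the gradient, with $\kappa$ a positive
analytic function of $g$ and $g^*$. The results therefore also hold for a linear
output with quadratic error, where $\eta=g-g^*$, and for a logistic output with
cross entropy, where $\eta=\sigma(g)-\sigma(g^*)$.

\subsection{The time to converge}
Our theorem is qualitative. Leaving a spurious minimum takes a long run of
atypical examples, and we expect the waiting time to grow exponentially in
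$1/\ve$, as in \cite{AIMM2}. The theorem shows that backpropagation is correct
in the limit; it does not explain why it is often fast.

\subsection{Walls and twins}
We do not know whether the free learner can escape to infinity with positive
probability. Nor do we know whether, with equal step sizes, a randomly
initialised logistic network can be captured by the parameters with twins.
Attraction to such sets has been studied under the name of stochastic collapse
\cite{CKYG}.

\subsection{Other networks}
The positivity of $\sigma$ is needed for convergence from every start. A $\tanh$
neuron whose incoming and outgoing parameters all vanish never moves, and
inactive neurons also obstruct convergence for ReLU networks \cite{CJR}.
Lemma~\ref{lem.local}, on the other hand, holds for any smooth parametrised
function with one output. It would be valuable to verify its hypothesis for
sparse and convolutional architectures, and to treat several outputs, where near
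misses lie along a set of higher codimension.

\appendix

\subsection{Proofs of Propositions~\ref{prop.layers} and~\ref{prop.span}}

Let $Y$ be the image of an open ball in $\rr^n$ under an analytic embedding into
$\rr^d$. We shall take $n=d$ and then $n=d-1$. All fields of functions below are
subfields, containing $\rr$, of the field of fractions of the real analytic
functions on $Y$. Applied to that field and its coordinate derivations,
\cite[Theorem~3]{Ax} reads as follows.

\begin{theorem*}[Ax]
Let $u_1,\dots,u_r$ be analytic functions on $Y$ that are linearly independent
over $\qq$ modulo constants, and let $s$ be the generic rank of their Jacobian
matrix. Then
\[
 \td_\rr\rr(u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})\ge r+s.
\]
\end{theorem*}

\paragraph{Free families}
Let $F$ be a field, and let $V\supseteq\rr$ be a $\qq$-vector space of analytic
functions whose exponentials are algebraic over $F$. For analytic functions
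$u_1,\dots,u_k$, the transcendence degree of $F(e^{u_1},\dots,e^{u_k})$ over $F$
is at most the dimension of the $\qq$-span of the $u_i$ modulo $V$. We call the
family \emph{free over $(F,V)$} if equality holds. Equivalently, any subfamily
that is linearly independent modulo $V$ has algebraically independent
exponentials over $F$. In particular, subfamilies of a free family are free.

\begin{applemma}\label{lem.poles}
Let $u_1,\dots,u_k$ be free over $(F,V)$, lie outside $V$, and be distinct up to
sign. Then the functions $1$, $\sigma(u_i)$, $\sigma'(u_i)$ are linearly
independent over the field $F'$ of functions algebraic over $F$.
\end{applemma}

\begin{proof}
Take a nontrivial relation, and discard those $u_i$ that do not appear in it.
Choose $t_1,\dots,t_r$ forming a basis of the span of the $u_i$ modulo $V$, such
that $u_i\in\nu_i\cdot t+V$ with $0\ne\nu_i\in\mathbb Z^r$. The functions
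$X_j=e^{t_j}$ are algebraically independent over $F'$, and each $e^{u_i}$ is an
$F'$-multiple of the monomial $X^{\nu_i}$. So our relation is an identity of
rational functions of $X$ over an algebraic closure $\overline F$ of $F'$.

Choose $j$ with $|\nu_j|$ largest, and write $\nu_j=h\nu$ with $\nu$ primitive
and $h\ge1$. Then $G=e^{u_j/h}$ is an $F'$-multiple of $X^\nu$. Let
$\zeta\in\overline F$ be a primitive $2h$-th root of unity. After a monomial
change of variables $X^\nu$ is one of the variables, so $G-\zeta$ is prime in
$\overline F[X^{\pm1}]$. It divides $1+e^{u_j}=1+G^h$ exactly once.

Suppose that it divides $1+e^{u_i}$. Then $\nu_i=h'\nu$ with $|h'|\le h$, and
$e^v\zeta^{h'}=-1$, where $v=u_i-h'u_j/h\in V$. So the positive function $e^v$
is a root of unity, and $v=0$. Hence $\zeta^{h'}=-1$, so $h'=\pm h$ and
$u_i=\pm u_j$. That is, $i=j$.

Along $G=\zeta$, then, $\sigma'(u_j)$ has a double pole, $\sigma(u_j)$ has a
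simple pole, and no other term has a pole. So $u_j$ does not appear in the
relation, a contradiction.
\end{proof}

\paragraph{Counting layer by layer}
Restrict the neurons of a network to $Y$. For $0\le l\le L$, let $E_l$ be the
field generated by the activations of layers $0,\dots,l$. Let $V_l$ be the
$\qq$-span of $\rr$ and the preactivations of layers $1,\dots,l$. Then $V_0=\rr$,
and $V_l\subseteq E_{l-1}$ for $l\ge1$. Since $e^{z}=\sigma(z)/(1-\sigma(z))$,
exponentials of elements of $V_l$ are algebraic over $E_l$. Put
\[
 \rho_l=\td_\rr E_l-\dim_\qq(V_l/\rr)-n.
\]
We claim that
\begin{equation}\label{eq.rho}
 d-n\ge\rho_0\ge\rho_1\ge\dots\ge\rho_L\ge0.
\end{equation}
The first inequality is clear. The bound preceding Lemma~\ref{lem.poles} gives
$\rho_l\le\rho_{l-1}$, with equality exactly when the preactivations of layer
$l$ are free over $(E_{l-1},V_{l-1})$. In that case we say that \emph{layer $l$
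is free}.

For the last inequality, apply Ax's theorem to preactivations $u_1,\dots,u_r$
forming a basis of $V_L/\rr$. Then adjoin, one at a time, $n-s$ input
coordinates that raise the Jacobian rank from $s$ to $n$. Each is transcendental
over the field generated so far, since its differential is not in the span of
the earlier differentials. So $\td_\rr E_L\ge r+n$.

\begin{proof}[Proof of Proposition~\ref{prop.layers}]
Take $Y$ to be a ball in $\rr^d$. By \eqref{eq.rho} every $\rho_l$ is zero, so
every layer is free. We claim that no nonconstant affine combination of the
activations of layer $l$ lies in $V_l$. This is clear for $l=0$. If it holds for
$l-1$, then the nonconstant preactivations of layer $l$ lie outside $V_{l-1}$.
Group those that agree up to sign. Lemma~\ref{lem.poles} then shows that no
nonconstant affine combination of the activations of layer $l$ lies in
$E_{l-1}$, which contains $V_l$. This proves the claim.

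It follows that $r_l=\dim_\qq(V_l/V_{l-1})$ is also the dimension of the span of
the preactivations of layer $l$ modulo $\rr$. So the activations of layer $l$
have transcendence degree at most $r_l$ over $\rr$. But
$\td_\rr E_L=d+r_1+\dots+r_L$. Hence, over the field $F$ generated by all the
other layers, layer $0$ has transcendence degree $d$ and a hidden layer $l$ has
transcendence degree $r_l$. In the latter case its preactivations are free over
$(F,\rr)$, and Lemma~\ref{lem.poles} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.span}]
The second assertion follows from the first. Indeed, if $\ip{v,\nabla g(p,-)}$
vanishes on $S(p)$, then it is the zero polynomial in the activations, and $v=0$
by Corollary~\ref{cor.rank}, since $p$ is regular by (G1) and (G2). We prove the
first assertion in four steps.

\emph{Step 1: $S(p)$ contains a hypersurface.}
The zero set of $\delta=\delta(p,-)$ is nowhere dense and $\Omega$ is connected,
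so $\delta$ has opposite signs at the ends of some segment in $\Omega$. Choose
affine coordinates $(x,t)$ in which this segment is parallel to the $t$-axis.
For every $x$ in some open set, $\delta(x,-)$ has a zero of odd order in
$\Omega$. For each $j$, the subset of $\Omega$ where
$\partial_t^{j-1}\delta=0\ne\partial_t^j\delta$ is a countable union of graphs
of analytic functions $t(x)$ over balls. So for some odd $j$ and one such graph
$Y$, the functions $\delta,\dots,\partial_t^{j-1}\delta$ vanish on a subset of
$Y$ of positive measure, and hence on all of $Y$. Thus $Y\subseteq S(p)$.

Restrict the student and the teacher, side by side, to $Y$. By \eqref{eq.rho},
each $\rho_l$ is $0$ or $1$. Let $F_l$ be the field generated over $E_{l-1}$ by
the teacher's activations in layer $l$. Let $r_l^*$ be the dimension of the span
of the teacher's preactivations in layer $l$ modulo $V_{l-1}$.

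\emph{Step 2: layers with $\rho_{l-1}=1$.}
We claim that in such a layer $l$:
\begin{compactenum}[(a)]
\item the student's preactivations are linearly independent over $\qq$ modulo
$V_{l-1}$ and the teacher's preactivations;
\item the teacher's preactivations lie outside $V_{l-1}$ and are distinct up to
sign.
\end{compactenum}
Note that (a) gives $\td_{E_{l-1}}E_l=n_l+r_l^*-1+\rho_l$. Since
$\td_{E_{l-1}}F_l\le r_l^*$, it follows that
\begin{equation}\label{eq.student}
 \td_{F_l}E_l\ge n_l-1+\rho_l,
\end{equation}
with equality only if the teacher's preactivations in layer $l$ are free over
$(E_{l-1},V_{l-1})$.

If $\rho_0=1$ then the inputs are algebraically independent on $Y$, so the claim
for $l=1$ follows from (G1) and the regularity of the teacher. Suppose that the
claim holds for $l<L$ and that $\rho_l=1$. By \eqref{eq.student}, the student's
activations in layer $l$ are algebraically independent over $F_l$. This field
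contains $V_l$ and the teacher's preactivations in layer $l+1$, so (G1) gives
(a) for $l+1$. Layer $l$ is free, so by Lemma~\ref{lem.poles} the teacher's
activations in it, together with $1$, are linearly independent over
$E_{l-1}\supseteq V_l$. As the teacher is separated, this gives (b) for $l+1$.

\emph{Step 3: $\rho_{L-1}=1$.}
Otherwise let $k\le L-1$ be least with $\rho_k=0$. Then layers $k+1,\dots,L$ are
free. We show by downward induction, for $k+1\le l\le L$, that the student's
preactivations in layer $l$ lie in $V_{l-1}$.

For $l=L$, consider the relation $g-g^*=0$ on $Y$. Activations whose
preactivations lie in $V_{L-1}$ are algebraic over $E_{L-1}$. Group the other
neurons of layer $L$ according to their preactivations on $Y$, up to sign. By
Lemma~\ref{lem.poles}, in each group a signed sum involving all the output
weights of the group vanishes. By (G2), no group contains a student neuron, as
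required. For $l<L$, the preactivation of the first student neuron of layer
$l+1$ lies in $V_l\subseteq E_{l-1}$. This is a linear relation over $E_{l-1}$
among $1$ and the student's activations in layer $l$, and the same argument
applies.

In particular, the first two student preactivations of layer $k+1$ lie in $V_k$.
Their rows are linearly independent by (G3). If $k=0$, two independent linear
forms are constant on the hypersurface $Y$, which is impossible. If $k\ge1$, we
have two independent linear relations over $E_{k-1}$ on the student's
activations in layer $k$. So $\td_{F_k}E_k\le n_k-2$, contrary to
\eqref{eq.student}.

\emph{Step 4: the last layer.}
By Step~3 and \eqref{eq.student}, the inputs and the student's activations in
layers $1,\dots,L-1$ are algebraically independent. Let $y_1,\dots,y_{n_L}$ be
the student's activations in layer $L$. As $g=g^*\in F_L$ and $w_{o1}\ne0$, we
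have $E_L=F_L(y_2,\dots,y_{n_L})$. So equality holds in \eqref{eq.student} for
$l=L$. Hence $y_2,\dots,y_{n_L}$ are algebraically independent over $F_L$, and
the teacher's preactivations in layer $L$ are free. By (b) and
Lemma~\ref{lem.poles}, $g^*$ is transcendental over $E_{L-1}$. Therefore
$g,y_2,\dots,y_{n_L}$ are algebraically independent over $E_{L-1}$, and so are
$y_1,\dots,y_{n_L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.steer}}

By a \emph{test polynomial} we mean a nonconstant affine function of $p$, or a
$2\times2$ minor of the weight matrix of one layer. The map $\Phi_a$ changes
such a matrix by $-\eta(\ve_m\beta_my_i)_{m,i}$, which has rank at most one. So
for every test polynomial $Q$ we have exactly
\begin{equation}\label{eq.test}
 Q(\Phi_a(p))=Q(p)-\eta(p,a)\ip{\nabla Q(p),D\nabla g(p,a)}.
\end{equation}

\begin{applemma}\label{lem.escape}
Let $C$ be closed and invariant, and let $C'$ be the set of points of
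$C\cap\mix$ without twins. The points that are in general position and off the
walls are dense in $C'$.
\end{applemma}

\begin{proof}
The set $C'$ is open in $C$, and so is locally compact. The points to be avoided
lie in the zero sets of countably many test polynomials. By Baire's theorem, it
suffices to show that no test polynomial vanishes on a nonempty open subset $W$
of $C'$.

Consider the finitely many closed conditions `$z_m$ is constant',
`$z_m=z_{m'}$', `$z_m=-z_{m'}$', `$\beta_m=0$', `$\theta_i=R$' and
`$\theta_i=-R$'. Shrink $W$ around a point that satisfies as few of them as
possible. Then each condition holds everywhere or nowhere on $W$.

\emph{Step 1: analytic continuation.}
Let $p\in W$, and let $a$ be close to a zero of $\delta(p,-)$ in $\Omega$. Then
$\Phi_a(p)$ is close to $p$, and $T_a(p)\in W$. If $\Phi_a$ moved a coordinate
lying on a wall, that coordinate would be off the wall after reflection, which
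is impossible in $W$. Hence $\Phi_a(p)=T_a(p)\in W$. So if $Q$ is analytic on
$\rr^N$ and vanishes on $W$, then $Q(\Phi_a(p))=0$ for an open set of $a$, and
therefore
\begin{equation}\label{eq.continue}
 Q(\Phi_a(p))=0\qquad(p\in W,\ a\in\rr^d).
\end{equation}
As $\eta(p,-)\ne0$, for a test polynomial $Q$ vanishing on $W$ we obtain from
\eqref{eq.test} that
\begin{equation}\label{eq.tangent}
 \ip{\nabla Q(p),D\nabla g(p,-)}=0\qquad(p\in W).
\end{equation}

\emph{Step 2: two consequences.}
Call a hidden neuron \emph{live} if its preactivation is nonconstant, and call
every input live. Let $l$ be a hidden layer such that layer $l-1$ has a live
node. We claim that, on $W$, for $m\ne m'$ in layer $l$ and $s=\pm1$,
\begin{align}
 z_m\text{ constant}&\ \Longrightarrow\ \beta_m=0,\label{eq.dead}\\
 z_m=sz_{m'}&\ \Longrightarrow\ \ve_m\beta_m=s\ve_{m'}\beta_{m'}.\label{eq.clone}
\end{align}
Fix a live node $j$ of layer $l-1$. Let $A$ be the set of nodes $i$ in that
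layer with $z_i=s_iz_j$ for a sign $s_i$; if $l=1$, let $A=\{j\}$ and $s_j=1$.
Write $z_m$ as an affine combination of live activations, one from each such
class. This expression is unique by Proposition~\ref{prop.layers}, and the
coefficient of $y_j$ is the linear function $Q_m=\sum_{i\in A}s_iw_{mi}$. Now
\[
 \ip{\nabla Q_m,D\nabla g}=\ve_m\beta_m\sum_{i\in A}s_iy_i,
\]
and the sum is nonzero, being $|A|\,y_j$ plus a constant. So \eqref{eq.tangent},
applied to $Q_m$ and to $Q_m-sQ_{m'}$, proves the claim.

\emph{Step 3: every hidden layer has a live neuron.}
Otherwise let $l$ be the lowest layer without one. By \eqref{eq.dead} and
\eqref{eq.backprop}, $\beta_m=0$ on $W$ for all $m$ in layers $1,\dots,l$. The
activations in layers $l$ and above are constant. Hence $\nabla g(p,a)$ does not
depend on $a$ when $p\in W$.

Put $\Psi_t(p)=p+tD\nabla g(p,0)$. Let $\widehat W$ be the common zero set of
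all analytic functions $Q$ on $\rr^N$ that vanish on $W$. For such a $Q$ and for
$p\in W$, equation \eqref{eq.continue} gives $Q(\Psi_t(p))=0$ for all $t$ in an
interval, because $\eta(p,-)$ takes both signs. It therefore holds for all real
$t$. So $Q\circ\Psi_t$ vanishes on $W$, and hence on $\widehat W$. That is,
$\Psi_t(\widehat W)\subseteq\widehat W$ for every $t$.

Let $l<k\le L+1$, and suppose that at a point of $\widehat W$ all the weights
into layers above $k$ are positive. This is vacuous for $k=L+1$. By
\eqref{eq.backprop}, $\beta_m>0$ in layers $k$ and above. Hidden activations are
positive, so $\partial g/\partial w_{mi}>0$ in these layers. After applying
$\Psi_t$ with $t$ large, all the weights into layers $k$ and above are positive.
Continuing down to $k=l+1$, we reach a point of $\widehat W$ at which
$\beta_m>0$ for $m$ in layer $l$. But $p\mapsto\beta_m(p,0)$ vanishes on $W$, and
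so on $\widehat W$. This is a contradiction.

\emph{Step 4: the points of $W$ are regular.}
We work down from the output, and show along the way that the $\beta_m$ of each
layer are linearly independent at every point of $W$. This is clear for layer
$L+1$. Suppose that it holds for layer $l+1$, and let $k$ range over that layer.

If $\beta_m=0$ for some $m$ in layer $l$, then $w_{km}=0$ on $W$ by
\eqref{eq.backprop}. Then \eqref{eq.tangent} gives $\beta_ky_m=0$, which is
false. So every neuron of layer $l$ is active, and in particular has a nonzero
outgoing weight. By Step~3 and \eqref{eq.dead}, it is live.

Suppose that $z_m=sz_{m'}$ with $m\ne m'$. Since $\sigma'$ is even,
\eqref{eq.clone} gives $\ve_m\gamma_m=s\ve_{m'}\gamma_{m'}$. Therefore
\[
 \ve_mw_{km}=s\ve_{m'}w_{km'}\quad\text{on }W,\text{ for all }k.
\]
Applying \eqref{eq.tangent} to this equation gives
$\ve_my_m=s\ve_{m'}y_{m'}$. Activations are positive, so $s=1$. Hence
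$y_m=y_{m'}$, so $\ve_m=\ve_{m'}$, and so $w_{km}=w_{km'}$. Thus $m$ and $m'$
are twins, contrary to the definition of $C'$.

The preactivations of layer $l$ are therefore nonconstant and distinct up to
sign. By Proposition~\ref{prop.layers} the $\beta_m$ of layer $l$ are linearly
independent, which completes the induction.

\emph{Step 5.}
Let $Q$ be a test polynomial vanishing on $W$. By \eqref{eq.tangent} and
Corollary~\ref{cor.rank}, $\nabla Q=0$ on $W$. So $Q$ is not affine. If $Q$ is a
minor, then $\nabla Q=0$ says that a weight vanishes on $W$, and we have just
excluded this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.steer}]
Let $C$ be the given set. Let $\Theta$ be $\rr^{N-1}$ for the free learner and
$(-R,R)^{N-1}$ for the confined one, and let $\Gamma\subset\Theta$ be the set of
points in general position. By Lemma~\ref{lem.local} and
Proposition~\ref{prop.span}, membership of $C$ is locally constant on
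$\{(\theta,b)\in\mix:\theta\in\Gamma\}$. As $J(\theta)$ is an interval,
$\{\theta\}\times J(\theta)$ is either contained in $C$ or disjoint from it.
Call $\theta\in\Gamma$ \emph{reached} in the first case. Since $\mix$ is open,
being reached is locally constant on $\Gamma$. By Lemma~\ref{lem.escape}, some
$\theta_0\in\Gamma$ is reached. It suffices to show that almost every point of
$\Theta$ is reached, because $C$ is closed.

List, up to scalar multiples, the finitely many test polynomials
$Q_1,\dots,Q_r$ that (G2) and (G3) require to be nonzero. They are irreducible
and do not involve $b$. Let $\Sigma$ be the set of $\theta$ at which (G1) fails,
or two of the $Q_i$ vanish, or some $Q_i$ vanishes together with its gradient,
or a hidden neuron below layer $L$ has all its outgoing weights zero. As all
widths are at least two, $\Sigma$ is a countable union of algebraic sets of
codimension at least two. So almost every segment starting at a given point
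outside $\Sigma$ avoids $\Sigma$, and removing $\Sigma$ from a connected open
set leaves it path connected.

We have $\theta_0\notin\Sigma$. For almost every $\theta_1\in\Gamma$, the
segment from $\theta_0$ to $\theta_1$ avoids $\Sigma$, and so lies in $\Gamma$
apart from finitely many points. Let $\theta$ be one of these, and suppose that
the points of the segment just before it are reached. We must show that those
just after it are reached too.

Exactly one polynomial $Q$ of our list vanishes at $\theta$, and
$\nabla Q(\theta)\ne0$. So $\theta$ has a neighbourhood in $\Theta$, consisting
of separated points, in which no other $Q_i$ vanishes and the two \emph{sides}
$Q>0$ and $Q<0$ are connected. Each side meets $\Gamma$ in a connected set. It
is therefore enough to find one reached point on each side.

The function $\psi=\ip{\nabla Q,D\nabla g}$ at $\theta$ does not depend on $b$,
and it is nonzero. Indeed, if $Q$ is a multiple of an output weight $w_{oj}$,
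then $\psi$ is a nonzero multiple of $y_j$. Otherwise $\theta$ is regular, and
Corollary~\ref{cor.rank} applies. The residual at $\theta$ is nonconstant by
(G1). So we may choose $a\in\Omega$ with $\psi(a)\ne0$ that is not a critical
point of the residual.

Let $b_0$ satisfy $\delta((\theta,b_0),a)=0$. Then $b_0\in J(\theta)$. Also
$\{\theta\}\times J(\theta)\subseteq C$, because $\theta$ is a limit of reached
points and $\mix$ is open. For $b$ slightly above or below $b_0$, the number
$\eta((\theta,b),a)$ is small, with whichever sign we choose. By
\eqref{eq.test}, the point $T_a(\theta,b)\in C\cap\mix$ then lies over whichever
side we choose. It is separated, so it has no twins, and
Lemma~\ref{lem.escape} provides a reached point on that side.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.onesign}}

\begin{proof}[Proof of Lemma~\ref{lem.onesign}]
We first prove, for either learner, that
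\begin{equation}\label{eq.touch}
 q\in C\cap H,\ \ a^0\in K,\ \ \delta(q,a^0)=0\ \Longrightarrow\ q\in\zer.
\end{equation}
Suppose that $q\notin\zer$. As $q\notin\mix$, the residual has one sign on $K$;
say $\delta(q,-)\ge0$, the other case being symmetric. Let $a\to a^0$ through
points of $\Omega$ with $\eta=\eta(q,a)>0$, and put $q'=T_a(T_a(q))$. Write
$x=D\nabla g(q,a^0)$. Before reflection, the two steps are $-\eta x+o(\eta)$ and
$-\eta'x+o(\eta)$, where $\eta'=(1+O(\ve))\eta$ by \eqref{eq.sign}.

If coordinate $i$ of $q$ lies on a wall and $-x_i$ points strictly outwards,
then the two steps move it by $|\eta-\eta'||x_i|+o(\eta)=O(\ve^2)\eta+o(\eta)$.
Every other coordinate moves by $-(\eta+\eta')x_i+o(\eta)$, and to first order
this does not increase $\delta(-,a^0)$. The output bias is of the second kind,
and to first order it lowers $\delta(-,a^0)$ by at least $\ve\eta$. Hence
\[
 \delta(q',a^0)\le\big(-\ve+O(\ve^2)+o(1)\big)\eta<0
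\]
if $\ve_0$ is small and $a$ is close to $a^0$. But $\delta(q',-)$ is still
positive somewhere, since $q'\to q$. So $q'\in C\cap\mix$, a contradiction. This
proves \eqref{eq.touch}.

\emph{Part (a).}
Suppose that $q_0\in C\setminus\zer$. By \eqref{eq.touch} its residual has no
zero in the connected set $K$; say it is positive. For $t=-1,-2,\dots$ choose
$q_t\in C$ and $a_t\in K$ with $q_{t+1}=T_{a_t}(q_t)$, and put
$\eta_t=\eta(q_t,a_t)$. By \eqref{eq.sign}, \eqref{eq.touch} and induction,
$\eta_t>0$ and $\delta(q_t,-)>0$ on $K$ for every $t$. Each step lowers $b$ by
$\ve_o\eta_t$, and $C$ is bounded, so $\sum_t\eta_t<\infty$. Thus $q_t$
converges, as $t\to-\infty$, to some $q\in C$. Its residual vanishes at any
limit point of the $a_t$, so $q\in\zer$ by \eqref{eq.touch}.

Evaluate $\delta$ and $\nabla g$ at $(q_t,a_t)$. Since $q\in\zer$, Taylor's
theorem gives $\ip{\nabla g,q_t-q}=\delta+O(|q_t-q|^2)$. Also
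$\eta_t\ip{\nabla g,D\nabla g}\le\delta$ by \eqref{eq.small}. So for some
constant $c$,
\begin{align*}
 \norm{q_{t+1}-q}^2
 &\le\norm{q_t-q}^2-2\eta_t\ip{\nabla g,q_t-q}\\
 &\qquad+\eta_t^2\ip{\nabla g,D\nabla g}\\
 &\le(1+c\eta_t)\norm{q_t-q}^2.
\end{align*}
Hence $\norm{q_0-q}^2\le\exp(c\sum_s\eta_s)\norm{q_t-q}^2$ for every $t$.
Letting $t\to-\infty$ gives $q_0=q\in\zer$, a contradiction.

\emph{Part (b).}
For $q\in H$ and $a\in K$, Taylor's theorem gives
\[
 \delta(\Phi_a(q),a)=\delta(q,a)-(1+O(\ve))\,\eta\ip{\nabla g,D\nabla g}.
\]
Take $\ve_0$ so small that the factor here is at least $\frac12$. Since
$|\nabla g|\ge1$, we have
$\ip{\nabla g,D\nabla g}\ge\ve|\nabla g|\ge\frac12|D\nabla g|$. The residual at
$a$ keeps its sign by \eqref{eq.sign}, so
\[
 |\Phi_a(q)-q|\le4\big(|\delta(q,a)|-|\delta(\Phi_a(q),a)|\big).
\]
Suppose that $q\in C$ and that $H$ contains the closed ball of radius
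$4|\delta(q,a)|$ about $q$. Then the iterates of $q$ under $\Phi_a$ stay in this
ball and converge to a fixed point $\omega(q,a)\in C$. Its residual vanishes at
$a$, so $\omega(q,a)\in\zer$ by \eqref{eq.touch}.

Now suppose that $p\in C\cap[-R,R]^N$ is not in $\zer$. Choose $a,a'\in K$ with
$g^*(a)\ne g^*(a')$. As $|\delta(p,a)|\le2(n_L+1)R$, the iterates
$q_t=\Phi_a^t(p)$ converge to a point $q\in\zer$ in the interior of $H$. For
large $t$ the point $q_t'=\omega(q_t,a')\in\zer$ is defined, and the whole orbit
leading to it tends to $q$ as $t\to\infty$.

Put $G=\nabla g(q,a)$ and $G'=\nabla g(q,a')$. Along each of the two orbits from
$q_t$, the values of $\eta$ have constant sign. Let $M_t$ and $M_t'$ be their
sums. Then $M_t\ne0$ by \eqref{eq.touch} and \eqref{eq.sign}, and
\[
 q_t'-q=D(M_tG-M_t'G')+o(|M_t|+|M_t'|).
\]
Both $q$ and $q_t'$ lie in $\zer$, so $\ip{G,q_t'-q}$ and $\ip{G',q_t'-q}$ are
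$O(|q_t'-q|^2)=o(|M_t|+|M_t'|)$. It follows that the Gram matrix of $G$ and $G'$
with respect to $D$ is singular, so these vectors are proportional. Both have
$b$-coordinate $1$, so they are equal. Their coordinates for the output weights
are the activations of layer $L$, and therefore $g(q,a)=g(q,a')$. As $q\in\zer$,
this contradicts the choice of $a$ and $a'$.
\end{proof}

\end{document}
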